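\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\sExt}{\mathcal{E}\kern -0.25ex{\mathit xt}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
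\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\def\p#1{{\bP^{#1}}}

\title[Charges of instanton bundles]{Charges of instanton bundles on Fano threefolds\\ and disconnected moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J60. Secondary: 14J45, 14D21, 14E30.}
\keywords{Fano threefold, instanton bundle, moduli space, movable cone, extremal contraction}

\begin{document}

\begin{abstract}
We determine asymptotically the set of charges of instanton bundles on every smooth Fano threefold. It is a finite union of polyhedral cones, not convex in general, which is read off from the extremal contractions. The charges of earnest instanton bundles fill the movable cone of curves, and earnestness can be tested on finitely many divisors, as asked by Casnati, Coskun, Genc and Malaspina. When the threefold contains a quadric surface with normal bundle $\cO(-1,-1)$, we prove that the moduli space of instanton bundles is disconnected for all the charges in a translate of a cone of full dimension.
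\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper $X$ is a smooth complex Fano threefold with canonical class $K$. We write $-K=i_Xh$, where $h$ is ample and the {\sl index} $i_X$ is as large as possible, and we set $q_X:=[i_X/2]$. Slopes and stability refer to $h$. We denote by $N_1(X)_\bZ\subseteq N_1(X)$ the lattice of $1$--cycles modulo numerical equivalence and the real vector space it spans, on which we fix a norm. The {\sl movable cone} $\Mov(X)\subseteq N_1(X)$ is the dual of the cone $\Eff(X)$ of effective divisors.

Faenzi \cite{Fa} and Kuznetsov \cite{Kuz} carried the notion of mathematical instanton from $\p3$ to Fano threefolds with Picard number $1$. The following extension to all the $105$ deformation families is due to Casnati, Coskun, Genc and Malaspina \cite{C--C--G--M}.

\begin{definition}
An {\sl instanton bundle} on $X$ is a $\mu$--semistable vector bundle $\cE$ of rank $2$ such that
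$$
c_1(\cE)=(2q_X-i_X)h,\qquad h^0\big(X,\cE\big)=h^1\big(X,\cE(-q_Xh)\big)=0.
$$
Its {\sl charge} is the class $c_2(\cE)\in N_1(X)_\bZ$.
\begin{itemize}
\item $\cE$ is {\sl earnest} if $h^1\big(X,\cE(-q_Xh-D)\big)=0$ for every smooth integral divisor $D$.
\item $\cE$ is {\sl generically trivial} if it restricts to $\cO_{\p1}^{\oplus2}$ or to $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on the general member of each component of the scheme of lines, i.e. of smooth rational curves of degree $1$ with respect to $h$.
\end{itemize}
We denote by $\cI_X(c)$ the moduli space of stable instanton bundles with charge $c$.
\end{definition}

The two basic problems are to decide which charges occur, and whether the instanton bundles with a given charge form a single family. For Picard number $1$ the charge is an integer, and existence results can be found in \cite{B--F,Fa,Co--F}. For higher Picard number the first problem has been attacked one threefold at a time, by means of monads. This was done for the flag threefold \cite{M--M--PL}, for $\p1\times\p1\times\p1$ \cite{A--M}, for the blow up of $\p3$ at a point \cite{C--C--G--M}, for $\p1\times\p2$ and the blow up of $\p3$ along a line \cite{C--G}, and for $\p1\times\mathbb F_1$ \cite{A--C--G}. The monads come from full exceptional collections, which many Fano threefolds do not have.

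In this paper we solve the first problem asymptotically on every $X$, and we deduce that the second one has a negative answer. Both results are stated in terms of the {\sl exceptional divisors} of $X$, i.e. of the divisors contracted by the extremal rays of the Mori cone $\NE(X)$.

\begin{definition}
A {\sl ruling} of an exceptional divisor $D$ is a structure of $\p1$--bundle on $D$ whose fibres $f$ satisfy $Df=-1$. A divisor $D\subseteq X$ is {\sl biruled} if $D\cong\p1\times\p1$ and $\cO_D(D)\cong\cO(-1,-1)$.

A {\sl marking} $\rho$ of $X$ is the choice of one ruling on each exceptional divisor $D$ which has a ruling. If $f_D$ denotes the class of the fibres of the chosen ruling, we set
$$
\cC_\rho:=\Mov(X)+\sum_D\bR_{\ge0}f_D,\qquad \cC(X):=\bigcup_\rho\cC_\rho.
$$
\end{definition}

Biruled divisors are exceptional and have two rulings, while the other exceptional divisors have at most one. Thus there are $2^s$ markings, where $s$ is the number of biruled divisors.

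\begin{theorem}
\label{tCharges}
Let $X$ be a Fano threefold.
\begin{enumerate}
\item There is $\gamma\in N_1(X)_\bZ$ such that every lattice point of $\gamma+\cC(X)$ is the charge of a $\mu$--stable instanton bundle $\cE$ with $\Ext^2_X\big(\cE,\cE\big)=0$.
\item For each $\varepsilon>0$, all but finitely many of the charges $c$ of instanton bundles on $X$ lie within distance $\varepsilon\Vert c\Vert$ of $\cC(X)$.
\end{enumerate}
\end{theorem}

So $\cC(X)$ is exactly the set of limit directions of charges. It need not be convex, and it can jump in a smooth family of Fano threefolds: see Examples \ref{eToric} and \ref{eCanonical}.

When there are several markings, each instanton bundle with suitable charge selects one of them, and this choice cannot change in a family. This leads to our second result.

\begin{theorem}
\label{tDisconnected}
Let $X$ be a Fano threefold containing $s\ge1$ biruled divisors.

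There is a translate of a cone with non--empty interior in $N_1(X)$ such that the following assertions hold for each of its lattice points $c$.
\begin{enumerate}
\item $\cI_X(c)$ is the disjoint union of $2^s$ open and closed subsets, each containing a $\mu$--stable bundle $\cE$ with $\Ext^2_X\big(\cE,\cE\big)=0$.
\item No instanton bundle with charge $c$ is generically trivial.
\end{enumerate}
\end{theorem}

The theorem applies, for instance, to the blow up of $\p3$ along a general canonical curve of genus $4$. As far as we know, these are the first disconnected moduli spaces of instanton bundles with unbounded charge on a Fano threefold. Each of the $2^s$ pieces contains a generically smooth component of the expected dimension. Assertion (2) should be compared with \cite[Conjecture 3.16]{Kuz}, which predicts generic triviality for index $2$ and Picard number $1$. The counterexamples in \cite{Su} deform to generically trivial bundles, whereas here the property fails on the whole moduli space.

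Our last result concerns earnest bundles. Its first part answers a question raised in the introduction of \cite{C--C--G--M}. Its second part extends to all Fano threefolds, up to a translation, the description of their charges obtained in \cite{C--C--G--M,C--G}.

\begin{theorem}
\label{tEarnest}
Let $X$ be a Fano threefold.
\begin{enumerate}
\item There is a finite set of smooth integral divisors such that an instanton bundle $\cE$ of any charge is earnest if and only if $h^1\big(X,\cE(-q_Xh-D)\big)=0$ for each $D$ in this set.
\item There are $\gamma',\gamma''\in N_1(X)_\bZ$ with the following properties. Every earnest instanton bundle has charge in $\gamma'+\Mov(X)$. Every lattice point of $\gamma''+\Mov(X)$ is the charge of a $\mu$--stable, earnest, generically trivial instanton bundle $\cE$ with $\Ext^2_X\big(\cE,\cE\big)=0$.
\end{enumerate}
\end{theorem}

The proofs use Mori's list of extremal contractions, but not the classification of Fano threefolds. After the preliminaries of Section \ref{sFacts}, we establish the finite test for earnestness in Section \ref{sEarnest}. In Section \ref{sBound} we bound the charge, by controlling the sections of an instanton bundle along thickenings of the exceptional divisors. Section \ref{sExistence} contains the constructions. They rest on two known techniques: the Serre correspondence for elliptic curves, used on $\p3$ by Hartshorne \cite{Ha}, and the smoothing of an elementary transformation along a line, as in Brambilla--Faenzi \cite{B--F} and Faenzi \cite{Fa}. The classes of the elliptic curves are supplied by theorems of Burke--Jovinelly \cite{B--J} and Tian--Zong \cite{T--Z}. In Section \ref{sComponents} we prove Theorem \ref{tDisconnected} and give examples.

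We do not determine the exact set of charges near the boundary of $\cC(X)$. Moreover, the bundles in Theorem \ref{tDisconnected} are not earnest, and our argument says nothing on connectedness when the Picard number is $1$. We are left with the following question.

\begin{question}
Can the locus of earnest bundles in $\cI_X(c)$ be disconnected for infinitely many charges $c$?
\end{question}

\section{General facts}
\label{sFacts}
We write $h^i(\cF)$ for the dimension of the cohomology of a sheaf $\cF$ on its support. Recall that $h^i(\cO_X)=0$ for $i\ge1$, and that linear and numerical equivalence of divisors coincide on $X$.

If $\cE$ is an instanton bundle, we call $\cV:=\cE(-q_Xh)$ a {\sl normalized instanton}. We have $\det(\cV)\cong\omega_X$, so that Serre duality reads
\begin{equation}
\label{Serre}
h^i\big(\cV(L)\big)=h^{3-i}\big(\cV(-L)\big),\qquad L\in\Pic(X).
\end{equation}
In particular all the cohomology of $\cV$ vanishes. Thus, for each non--zero effective divisor $D$,
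\begin{equation}
\label{Restriction}
h^0\big(\cV\vert_D\big)=h^1\big(\cV(-D)\big),\qquad h^0\big(\cV(D)\vert_D\big)=h^0\big(\cV(D)\big).
\end{equation}
Conversely, a $\mu$--stable rank $2$ bundle $\cV$ with determinant $\omega_X$ and without cohomology is a normalized instanton, because $\cV(q_Xh)$ is $\mu$--stable with non--positive slope. The difference $c_2(\cV)-c_2(\cE)=q_X(i_X-q_X)h^2$ is a fixed lattice point, hence we can and will prove the theorems for $c_2(\cV)$ in place of the charge.

We need the following facts from Mori theory (see \cite{Mo,K--M}). The cone $\NE(X)$ is rational polyhedral and nef divisors are semiample. The curves of an extremal ray cover either $X$, or a prime divisor $D$ which is negative on the ray. In the latter case $D$ either has a ruling, or is isomorphic to $\p2$, or to a quadric cone. It follows that the exceptional divisors are exactly the prime divisors which are not nef, and that they are finite in number. A fibre $f$ of a ruling satisfies
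$$
\cN_{f\vert X}\cong\cO_{\p1}\oplus\cO_{\p1}(-1),\qquad Kf=-1.
$$
The only surface with two structures of $\p1$--bundle is $\p1\times\p1$, so only biruled divisors have more than one ruling.

An effective divisor which is not nef contains an exceptional divisor. By induction on the degree, every effective divisor can then be written as
\begin{equation}
\label{Decomposition}
L=M+D_1+\dots+D_t,
\end{equation}
where $M$ is nef and the $D_j$ are exceptional, possibly with repetitions. Hence $\Eff(X)$ is spanned by the nef cone and by the exceptional divisors. In particular $\Eff(X)$, $\Mov(X)$ and the cones $\cC_\rho$ are rational polyhedral. The class $h^2$ is interior to $\Mov(X)$, and there are only finitely many effective classes of bounded degree.

The two theorems below are used in Section \ref{sExistence}. The second one holds on every smooth projective rationally connected variety.

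\begin{theorem}[{\cite[Theorem 3.24]{B--J}}]
\label{tBJ}
Every extremal ray of $\Mov(X)$ contains the class of a free rational curve.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{T--Z}}]
\label{tTZ}
The group $N_1(X)_\bZ$ is generated by classes of rational curves.
\end{theorem}

We close the section with an elementary remark on rank $2$ bundles.

\begin{lemma}
\label{lRankOne}
Let $\cW$ be a rank $2$ vector bundle on a normal projective variety. If $h^0(\cW)>2h^0(\det(\cW))$, then all the sections of $\cW$ lie in a saturated, hence reflexive, subsheaf of rank $1$.
\end{lemma}
\begin{proof}
If there were sections $s_1,s_2$ with $s_1\wedge s_2\ne0$, then $s\mapsto(s\wedge s_1,s\wedge s_2)$ would embed $H^0(\cW)$ in $H^0(\det(\cW))^{\oplus2}$.
\end{proof}

\section{Earnest instanton bundles}
\label{sEarnest}
We first choose globally generated classes $N_1,\dots,N_r$ which span the nef cone and contain smooth integral divisors. To this purpose, take a globally generated class on each extremal ray of the nef cone. If the image of the associated morphism has dimension at least $2$, the Bertini theorem applies. Otherwise the Stein factorization maps $X$ onto a smooth curve, which is $\p1$ because $h^1(\cO_X)=0$, and we take the class of a fibre.

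\begin{lemma}
\label{lAdditive}
Let $\cV$ be a normalized instanton, $L$ a non--zero effective divisor and $N$ a globally generated class.

If $h^1\big(\cV(-L)\big)=h^1\big(\cV(-N)\big)=0$, then $h^1\big(\cV(-L-N)\big)=0$.
\end{lemma}
\begin{proof}
A section of $\cO_X(N)$ which does not vanish on any component of $L$ gives an inclusion $\cV(-N)\vert_L\subseteq\cV\vert_L$. The latter sheaf has no sections by Equalities \eqref{Restriction}. The statement follows from the exact sequence
$$
H^0\big(\cV(-N)\vert_L\big)\longrightarrow H^1\big(\cV(-L-N)\big)\longrightarrow H^1\big(\cV(-N)\big).
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{tEarnest} (1).}
Let $\Sigma\subseteq\Pic(X)$ be the set of classes of smooth integral divisors. By taking integer parts, we find a finite set of classes $B$ such that each nef class has the form $B+\sum k_jN_j$ with $(k_1,\dots,k_r)\in\bZ_{\ge0}^r$. For each $B$, Dickson's lemma shows that the set
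$$
\Big\{\ k\in\bZ_{\ge0}^r\ \Big\vert\ B+\sum k_jN_j\in\Sigma\ \Big\}
$$
has finitely many minimal elements for the componentwise order. Let $\Sigma_0\subseteq\Sigma$ consist of the classes given by these minimal elements, of the $N_j$, and of the smooth exceptional divisors.

The set $\Sigma_0$ is finite, and every class in $\Sigma$ is obtained from a class in $\Sigma_0$ by adding some of the $N_j$. By Lemma \ref{lAdditive}, if $h^1\big(\cV(-D)\big)=0$ for each $D\in\Sigma_0$, then the same holds for each $D\in\Sigma$.
\qed
\medbreak

\section{Restrictions on the charge}
\label{sBound}
In this section a number attached to $\cV$ is called {\sl bounded} if it is bounded as $\cV$ ranges over all the normalized instantons on $X$, with all possible charges.

\begin{lemma}
\label{lBasic}
Let $L\in\Pic(X)$.
\begin{enumerate}
\item $h^0\big(\cV(L)\big)$ is bounded.
\item If $L$ is globally generated, then $h^1\big(\cV(-L)\big)$ is bounded.
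\item There is a constant $b(L)$ such that each normalized instanton satisfies
\begin{equation}
\label{Key}
c_2(\cV)L\ge-h^1\big(\cV(-L)\big)-b(L).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lRankOne}, either $h^0\big(\cV(L)\big)\le2h^0\big(\cO_X(K+2L)\big)$, or the sections of $\cV(L)$ lie in an effective line bundle. The degree of the latter is at most $\mu(\cV(L))$, so it belongs to a finite set. This proves (1).

For (2) we can assume $L\ne0$. If $S\in\vert L\vert$, then $\cV\vert_S\subseteq\cV(L)\vert_S$, and Equalities \eqref{Restriction} give $h^1\big(\cV(-L)\big)\le h^0\big(\cV(L)\big)$.

Since $c_1(\cV)=K$, the Riemann--Roch formula shows that $\chi(\cV(-L))-c_2(\cV)L$ depends only on $L$. By Equality \eqref{Serre} we have
$$
\chi(\cV(-L))\ge-h^1\big(\cV(-L)\big)-h^0\big(\cV(L)\big),
$$
hence (3) follows from (1).
\end{proof}

For an exceptional divisor $D$ we set $\cW:=\cV(D)\vert_D$. Its determinant does not depend on $\cV$, and $h^0(\cW)$ is bounded by Equalities \eqref{Restriction} and Lemma \ref{lBasic}. We now look for the twists of $\cW$ which also have a bounded number of sections.

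\begin{lemma}
\label{lTwists}
Let $D$ be an exceptional divisor.
\begin{enumerate}
\item If $D$ has no ruling, then $h^0\big(\cW(-P)\big)$ is bounded for each $P\in\Pic(X)$.
\item If $D$ has a ruling with fibre $f$ and contains a curve with negative self--intersection, then $h^0\big(\cW(kf)\big)$ is bounded for each $k\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the surface $D$ is a plane or a quadric cone, so its class group is generated by a line $\lambda$. If the assertion failed, Lemma \ref{lRankOne} would give subsheaves $\cO_D(m\lambda)\subseteq\cW(-P)$ with arbitrarily large $m$. Then $\cO_D(m\lambda+P)\subseteq\cW$ would have arbitrarily many sections.

In case (2) let $p\colon D\to C$ be the ruling and let $Z$ be its section with $Z^2=-e<0$. If the assertion failed, we would find line bundles $\cA=\cO_D(aZ)\otimes p^*\mathcal M\subseteq\cW(kf)$ with $a\ge0$ and with arbitrarily many sections. Filtering $\cA$ by the order of pole along $Z$ we get
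$$
h^0(\cA)\le\sum_{j\ge0}\max\{\ 0,\ \deg(\mathcal M)-je+1\ \}.
$$
Hence $\deg(\mathcal M)$ would be arbitrarily large, and so would the number of sections of $p^*\mathcal M(-kf)\subseteq\cW$.
\end{proof}

On a biruled divisor we get the same conclusion for one of the two rulings, but which one depends on the bundles.

\begin{lemma}
\label{lBiruled}
Let $D$ be biruled, let $\cV_n$ be a sequence of normalized instantons and set $\cW_n:=\cV_n(D)\vert_D$.

After passing to a subsequence, there is a ruling of $D$, with fibre $f_D$, such that the sequence $h^0\big(\cW_n(kf_D)\big)$ is bounded for each $k\ge0$.
\end{lemma}
\begin{proof}
Let $f$ and $f'$ be fibres of the two rulings. If we cannot take $f_D=f$, we pass to a subsequence such that $h^0\big(\cW_n(kf)\big)\to\infty$ for some $k$. Lemma \ref{lRankOne} gives saturated subsheaves
$$
\cA_n=\cO_D(\alpha_nf+\beta_nf')\subseteq\cW_n
$$
with $\alpha_n\ge-k$, $\beta_n\ge0$ and $(\alpha_n+k+1)(\beta_n+1)\to\infty$. Since $h^0(\cA_n)$ is bounded, so is $\alpha_n$. Thus $\beta_n\to\infty$.

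We claim that $f_D=f'$ works for this subsequence. Otherwise, by symmetry, a further subsequence has saturated subsheaves $\cA'_n=\cO_D(\alpha'_nf+\beta'_nf')\subseteq\cW_n$ with $\alpha'_n\to\infty$. For large $n$ we have $\cA_n\ne\cA'_n$, hence the wedge product $\cA_n\otimes\cA_n'\to\det(\cW_n)$ is non--zero. This is impossible, because $\alpha_n+\alpha'_n\to\infty$ while $\det(\cW_n)$ is fixed.
\end{proof}

The remaining exceptional divisors are handled by the following lemma.

\begin{lemma}
\label{lNef}
Let $D$ be an exceptional divisor having a ruling with fibre $f$. Assume that $D$ is not biruled and contains no curve with negative self--intersection.

If $L$ is an effective divisor on $X$ with $Lf\ge0$, then $L\vert_D$ is nef.
\end{lemma}
\begin{proof}
The closed cone of curves of $D$ coincides with its nef cone. It is spanned by $f$ and by a class $\xi$ with $\xi^2=0$ and $\xi f=1$. If $g$ is the genus of the base of the ruling, then $K_D\xi=2g-2$, so adjunction gives
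$$
D\xi=2g-2-K\xi>2g-2.
$$
If $D\xi<0$, then $g=0$. In that case $D\cong\p1\times\p1$, the class $\xi$ is a fibre of the other projection and $D\xi=-1$, i.e. $D$ is biruled. Hence $D\xi\ge0$. Every other prime divisor restricts to an effective divisor on $D$, thus $L\xi\ge0$.
\end{proof}

We can now prove the upper bound for the set of charges. Starting from a globally generated class, we move in the direction of $L$ by adding one exceptional divisor at a time.

\medbreak
\noindent{\it Proof of Theorem \ref{tCharges} (2).}
It suffices to prove the following assertion. If $\cV_n$ are normalized instantons with $\Vert c_2(\cV_n)\Vert\to\infty$ and $c_2(\cV_n)/\Vert c_2(\cV_n)\Vert\to c$, then $c\in\cC(X)$.

We apply Lemma \ref{lBiruled} to each biruled divisor in turn. This selects a subsequence and a marking $\rho$, and we will show that $c\in\cC_\rho$. By duality we must check that $cL\ge0$ for each effective divisor $L$ which is non--negative on all the marked classes $f_D$.

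Write $L=M+D_1+\dots+D_t$ as in Equality \eqref{Decomposition}, and set $F_j:=D_1+\dots+D_j$ for $0\le j\le t$. By the Fujita vanishing theorem and Castelnuovo--Mumford regularity (see \cite[Theorems 1.4.35 and 1.8.5]{Laz}) there is an ample class $A$ such that:
\begin{itemize}
\item $A+F_j+N$ is globally generated for each $j\ge0$ and each nef class $N$ on $X$;
\item $(A+F_j)\vert_{D_j}+N$ is globally generated for each $j\ge1$ and each nef class $N$ on $D_j$.
\end{itemize}
Fix $m\ge1$ and consider the classes
$$
P_{i,j}:=A+F_j+(m-i)M+iL,\qquad 0\le i\le m,\quad 0\le j\le t.
$$
We have $P_{0,0}=A+mM$, $P_{i,t}=P_{i+1,0}$ and $P_{m,0}=A+mL$. We prove by induction along this chain that each sequence $h^1\big(\cV_n(-P_{i,j})\big)$ is bounded.

For $P_{0,0}$ this is Lemma \ref{lBasic} (2). Let $j\ge1$ and set $P:=P_{i,j}$, $D:=D_j$, $\cW_n:=\cV_n(D)\vert_D$. We have the exact sequence
$$
0\longrightarrow\cV_n(-P_{i,j})\longrightarrow\cV_n(-P_{i,j-1})\longrightarrow\cW_n(-P)\longrightarrow0,
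$$
so it is enough to bound $h^0\big(\cW_n(-P)\big)$. There are three cases.

If $D$ has no ruling, we apply Lemma \ref{lTwists} (1).

If $D$ is biruled, or has a ruling and a curve with negative self--intersection, we notice that $Pf_D\ge0$. The direct image of $\cO_D(P)$ under the marked ruling is then a non--zero vector bundle, so $P\vert_D+kf_D$ is effective for some $k\ge0$. Thus $\cW_n(-P)\subseteq\cW_n(kf_D)$, and we apply either Lemma \ref{lBiruled} or Lemma \ref{lTwists} (2).

In the remaining case $L\vert_D$ is nef by Lemma \ref{lNef}, hence $P\vert_D$ is effective by the choice of $A$. Thus $\cW_n(-P)\subseteq\cW_n$, and the induction is complete.

Inequality \eqref{Key} now shows that $c_2(\cV_n)(A+mL)$ is bounded from below, whence $c(A+mL)\ge0$. The class $A$ does not depend on $m$. Letting $m\to\infty$ we obtain $cL\ge0$.
\qed
\medbreak

In two cases the error term is bounded.

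\begin{proposition}
\label{pMovable}
There is $\gamma'\in N_1(X)_\bZ$ such that $c_2(\cV)\in\gamma'+\Mov(X)$ for each earnest normalized instanton $\cV$. If no exceptional divisor has a ruling, the same holds for all the normalized instantons.
\end{proposition}
\begin{proof}
The cone $\Eff(X)$ is spanned by $N_1,\dots,N_r$ and by the exceptional divisors. Let $D$ be one of these generators. If $D=N_j$, then $h^1\big(\cV(-D)\big)$ is bounded by Lemma \ref{lBasic} (2). If $D$ is exceptional without rulings, then $h^1\big(\cV(-D)\big)=h^0\big(\cW(-D)\big)$ is bounded by Lemma \ref{lTwists} (1). If $D$ has a ruling, then it is smooth, so $h^1\big(\cV(-D)\big)=0$ when $\cV$ is earnest.

By Inequality \eqref{Key}, the numbers $c_2(\cV)D$ are bounded from below. We can take $\gamma':=-kh^2$ for a large integer $k$.
\end{proof}

\section{The proof of Theorems \ref{tCharges} and \ref{tEarnest}}
\label{sExistence}
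It remains to prove the existence statements. Fix an integer $m\ge2$ such that $m\ge h^0\big(\cO_X(S)\big)$ for each of the finitely many effective classes $S$ with $2Sh^2\le-Kh^2$. Fix also a smooth elliptic curve $Y$ and a reduced divisor $Z_0$ of degree $m+1$ on it. We say that a morphism $u\colon Y\to X$ is {\sl good} if $h^1\big(u^*T_X(-Z_0)\big)=0$. This is an open condition on $u$.

If $u$ is good, each quotient line bundle of $u^*T_X$ has degree at least $m+1$, by Riemann--Roch. Serre duality then gives
\begin{equation}
\label{Good}
h^1\big(u^*T_X(-Z)\big)=0\qquad\text{for each effective divisor $Z$ with $\deg(Z)\le m$.}
\end{equation}
Hence $\Mor(Y,X)$ is smooth at $u$, and so are the restriction maps $\Mor(Y,X)\to\Mor(Z,X)$.

\begin{lemma}
\label{lElliptic}
There is a lattice point $\gamma_0$ in the interior of $\Mov(X)$ such that each lattice point of $\gamma_0+\Mov(X)$ is the class $u_*[Y]$ of a good morphism $u$.
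\end{lemma}
\begin{proof}
Since $X$ is rationally connected, it contains a very free rational curve. Composing it with a map $Y\to\p1$ of degree at least $m+2$, we obtain a good morphism $u_0$. Its class lies in $\Mov(X)$, because its deformations cover $X$.

Let $u$ be good and let $v\colon\p1\to X$ be free. We claim that $u_*[Y]+v_*[\p1]$ is the class of a good morphism. Choose $y\in Y\setminus Z_0$. After deforming $u$ and $v$ we can assume $u(y)=v(0)$. We get a morphism $w\colon Y_0\to X$, where $Y_0=Y\cup\p1$ is the central fibre of the blow up of $Y\times\mathbb A^1$ at $(y,0)$. The exact sequence
$$
0\longrightarrow v^*T_X(-1)\longrightarrow w^*T_X(-Z_0)\longrightarrow u^*T_X(-Z_0)\longrightarrow0
$$
yields $h^1\big(w^*T_X(-Z_0)\big)=0$, and hence $h^1\big(w^*T_X\big)=0$. Thus $w$ deforms to the nearby fibres, and the resulting morphisms are good by semicontinuity.

Let $\Phi\subseteq N_1(X)_\bZ\cap\Mov(X)$ be the monoid generated by the free rational curves. If sufficiently many very free curves are attached to any rational curve, then a subcomb smooths to a free curve (see \cite[II.7.9 and II.7.10]{Kol}). By Theorem \ref{tTZ}, it follows that $\Phi$ generates the group $N_1(X)_\bZ$. By Theorem \ref{tBJ}, we can then choose $g_1,\dots,g_l\in\Phi$ which generate this group and span the cone $\Mov(X)$.

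Each lattice point of $\Mov(X)$ is the sum of a non--negative integral combination of the $g_j$ and of an element of a fixed finite subset of $N_1(X)_\bZ$. Write the elements of this subset as integral combinations of the $g_j$, with coefficients at least $-k$ for some $k\ge0$. Then $\Phi$ contains all the lattice points of $k\sum g_j+\Mov(X)$, and we can take $\gamma_0:=u_{0*}[Y]+k\sum g_j+h^2$.
\end{proof}

\begin{construction}
\label{conElliptic}
Let $c$ be a lattice point of $\gamma_0+\Mov(X)$, and let $u$ be a general deformation of a good morphism with class $c$. By Equality \eqref{Good}, the usual dimension counts with $\deg(Z)\le2$ show that $u$ is an embedding, so we regard $Y$ as a curve in $X$. They also allow us to impose finitely many conditions of the following kinds:
\begin{itemize}
\item $Y$ avoids a given closed subset of $X$ of dimension at most $1$;
\item $Y$ meets a given surface transversally;
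\item no pair of distinct points of $Y$ lies in a given closed subset of $X\times X$ of dimension at most $3$.
\end{itemize}
Moreover, $Y$ passes through $m$ general points. Hence it lies on no effective divisor $S$ with $2Sh^2\le-Kh^2$. Since $c$ is interior to $\Mov(X)$, we also have $SY>0$ for each non--zero effective divisor $S$.

We have $\det(\cN_{Y\vert X})\cong\omega_X^{-1}\vert_Y$ and $h^2(\omega_X)=0$. The Serre correspondence (see \cite{Ar}) gives a rank $2$ vector bundle $\cF$ with $\det(\cF)\cong\omega_X^{-1}$ and with a section whose zero scheme is $Y$. The bundle $\cV:=\cF\otimes\omega_X\cong\cF^\vee$ has $c_2(\cV)=c$ and fits into
\begin{equation}
\label{seqElliptic}
0\longrightarrow\omega_X\longrightarrow\cV\longrightarrow\cI_{Y\vert X}\longrightarrow0.
\end{equation}
\end{construction}

\begin{proposition}
\label{pElliptic}
The bundle $\cV$ of Construction \ref{conElliptic} is a $\mu$--stable, earnest, generically trivial normalized instanton with $\Ext^2_X\big(\cV,\cV\big)=0$. It restricts to $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on the general fibre of every ruling.
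\end{proposition}
\begin{proof}
Since $Y$ is connected, $h^0(\cI_{Y\vert X})=h^1(\cI_{Y\vert X})=0$. Sequence \eqref{seqElliptic} and Serre duality show that $\cV$ has no cohomology.

A line bundle $\cA\subseteq\cV$ with $\mu(\cA)\ge\mu(\cV)=Kh^2/2$ cannot be contained in $\omega_X$, so it injects into $\cI_{Y\vert X}$. Then $\cA\cong\cO_X(-S)$, where $S\supseteq Y$ and $2Sh^2\le-Kh^2$. No such $S$ exists, hence $\cV$ is $\mu$--stable.

Tensoring Sequence \eqref{seqElliptic} by $\cF$, and using $h^2(\cV)=0$ and $\cF\vert_Y\cong\cN_{Y\vert X}$, we get
$$
h^2(\cV\otimes\cF)\le h^2(\cF\otimes\cI_{Y\vert X})\le h^1(\cN_{Y\vert X})+h^2(\cF).
$$
The first summand vanishes by Equality \eqref{Good}. For the second one we have
$$
h^2(\cF)\le h^2\big(\cI_{Y\vert X}(-K)\big)\le h^1\big(\cO_Y(-K)\big)+h^2\big(\cO_X(-K)\big)=0.
$$
Thus $\Ext^2_X\big(\cV,\cV\big)=0$.

Let $D$ be a smooth integral divisor. Serre duality on $X$ and on $D$ gives
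$$
h^1\big(\omega_X(-D)\big)=h^2\big(\cO_X(D)\big)=h^2\big(\cO_D(D)\big)=h^0\big(\omega_X\vert_D\big)=0.
$$
Since $DY>0$ and $D$ is connected, we also have
$$
h^1\big(\cI_{Y\vert X}(-D)\big)\le h^0\big(\cO_Y(-D)\big)+h^1\big(\cO_X(-D)\big)=0.
$$
Hence $h^1\big(\cV(-D)\big)=0$, i.e. $\cV$ is earnest.

When $i_X\ge3$, every instanton bundle is generically trivial (see \cite[Section II.2.1]{O--S--S} and \cite[Proposition 5.3]{C--F}). Let $i_X\le2$. Each component of the scheme of lines has dimension at least $i_X\ge1$, so it contains an irreducible curve $T$. The lines of $T$ sweep out a dense constructible subset of a surface $S$, and the pairs of points lying on a common line of $T$ form a subset of $X\times X$ of dimension at most $3$. Since $SY>0$, the conditions listed in Construction \ref{conElliptic} ensure that some line $\lambda$ of $T$ meets $Y$ in exactly one reduced point. Then $\cV\vert_\lambda$ is an extension of $\cO_{\p1}(-1)$ by $\cO_{\p1}(1-i_X)$, and such an extension splits. Generic triviality follows by semicontinuity.

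Finally, the general fibre $f$ of a ruling does not meet $Y$. Thus $\cV\vert_f$ is an extension of $\cO_{\p1}$ by $\cO_{\p1}(-1)$, which splits as well.
\end{proof}

\noindent{\it Proof of Theorem \ref{tEarnest} (2).}
Combine Propositions \ref{pMovable} and \ref{pElliptic}.
\qed
\medbreak

In order to leave the movable cone we add fibres of rulings to the charge. Given a marking $\rho$, we say that a normalized instanton $\cV$ is {\sl adapted to $\rho$} if it is $\mu$--stable, $\Ext^2_X\big(\cV,\cV\big)=0$, and $\cV$ restricts to $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on the general fibre of each marked ruling.

\begin{proposition}
\label{pAdd}
If $\cV$ is adapted to $\rho$, then for each marked class $f_D$ there is a normalized instanton adapted to $\rho$ with second Chern class $c_2(\cV)+f_D$.
\end{proposition}
\begin{proof}
Let $f$ be a general fibre of the marked ruling of $D$ and set $\vartheta:=\cO_f(-1)$. We define $\cG$ by the exact sequence
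$$
0\longrightarrow\cG\longrightarrow\cV\longrightarrow\vartheta\longrightarrow0.
$$
The sheaf $\cG$ is $\mu$--stable, it has no cohomology, and $c_2(\cG)=c_2(\cV)+f_D$.

We have $\Ext^1_X\big(\cV,\vartheta\big)=H^1\big(\cO_{\p1}(-1)\oplus\cO_{\p1}\big)=0$. Moreover $\Ext^2_X\big(\vartheta,\vartheta\big)=0$, because $h^1(\cN_{f\vert X})=h^0(\det(\cN_{f\vert X}))=0$. It follows that
\begin{equation}
\label{ExtG}
\Ext^1_X\big(\cG,\vartheta\big)=0.
\end{equation}
The sheaves $\sExt^j_X(\vartheta,\cV)$ vanish for $j\ne2$, and
$$
\sExt^1_X(\cG,\cV)\cong\sExt^2_X(\vartheta,\cV)\cong\cV\vert_f\otimes\vartheta^{-1}\otimes\det(\cN_{f\vert X})\cong\cO_{\p1}\oplus\cO_{\p1}(-1).
$$
Thus $\Ext^3_X\big(\vartheta,\cV\big)=0$ and $\Ext^2_X\big(\vartheta,\cV\big)\cong H^0\big(\sExt^1_X(\cG,\cV)\big)$. Since $\Ext^2_X\big(\cV,\cV\big)=0$, we deduce $\Ext^2_X\big(\cG,\cV\big)=0$. Together with Equality \eqref{ExtG}, this shows that $\Ext^2_X\big(\cG,\cG\big)=0$ and that both the maps
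$$
\Ext^1_X\big(\cG,\cG\big)\longrightarrow\Ext^1_X\big(\cG,\cV\big)\longrightarrow H^0\big(\sExt^1_X(\cG,\cV)\big)
$$
are surjective. Choose $\eta\in\Ext^1_X\big(\cG,\cG\big)$ whose image is a section vanishing nowhere on $f$. Since $\cG$ is unobstructed, $\eta$ is the Kodaira--Spencer class of a flat family $\cG_t$ over a smooth curve with local parameter $t$, such that $\cG_0=\cG$.

We check that the general $\cG_t$ is locally free. Near a point $x\in f$, choose equations $x_1,x_2$ for $f$ and a basis $e_1,e_2$ of $\cV$ such that $\cG$ is generated by $e_1$, $x_1e_2$, $x_2e_2$. The only relation among these generators is $(0,-x_2,x_1)$. By flatness, near $(x,0)$ the family is presented by a single relation
$$
(ta_0,\ -x_2+ta_1,\ x_1+ta_2).
$$
The image of $\eta$ in $\sExt^1_X(\cG,\cV)\cong\cV/(x_1,x_2)\cV$ is, up to sign, the class of $a_0\vert_{t=0}\,e_1$. Hence $a_0$ is a unit at $(x,0)$, and near this point the family is locally free outside $t=0$. Since $\cG$ is locally free outside $f$ and $X$ is proper, the general $\cG_t$ is a vector bundle.

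Its determinant is $\omega_X$, because $\Pic(X)$ is discrete. The $\mu$--stability and the vanishing of the cohomology and of $\Ext^2$ are open conditions. Finally, $f$ lies in no exceptional divisor other than $D$. So each marked ruling has a fibre disjoint from $f$ on which $\cG$ restricts to $\cO_{\p1}\oplus\cO_{\p1}(-1)$, and this splitting type is also open. Thus the general $\cG_t$ is adapted to $\rho$.
\end{proof}

\noindent{\it Proof of Theorem \ref{tCharges} (1).}
Choose $k$ such that $kh^2+\sum t_Df_D\in\Mov(X)$ for every marking and for all $t_D\in[0,1]$. Set $\gamma:=\gamma_0+kh^2$. By taking integer parts, each lattice point of $\gamma+\cC_\rho$ can be written as $c+\sum a_Df_D$, where the $a_D$ are non--negative integers and $c$ is a lattice point of $\gamma_0+\Mov(X)$.

Proposition \ref{pElliptic} gives a bundle adapted to $\rho$ with second Chern class $c$. Applying Proposition \ref{pAdd} repeatedly, we conclude that every lattice point of $\gamma+\cC_\rho$ is the second Chern class of a normalized instanton adapted to $\rho$.
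\qed
\medbreak

Since $Df_D=-1$, the class $f_D$ is never movable. Theorem \ref{tCharges} (1) and Proposition \ref{pMovable} then have the following consequence.

\begin{corollary}
\label{cMovable}
The charges of all the instanton bundles on $X$ lie in a single translate of $\Mov(X)$ if and only if each exceptional divisor of $X$ is a plane or a quadric cone.
\end{corollary}

\section{The disconnectedness of $\cI_X(c)$}
\label{sComponents}
Let $D$ be a biruled divisor, and let $f$, $f'$ be fibres of its two rulings. Since $Kf=-1$, we have $i_X=1$. So instanton bundles are already normalized, and $f$, $f'$ are lines. Moreover
$$
\cO_D(D)\cong\omega_X\vert_D\cong\cO_D(-f-f').
$$
By Lemma \ref{lBasic} we can fix an integer $\ell\ge1$ such that $h^0\big(\cE(D)\vert_D\big)<\ell^2$ for each instanton bundle $\cE$. We say that $\cE$ has {\sl type $f$ along $D$} if
$$
\Hom_D\big(\cO_D(\ell f),\cE\vert_D\big)\ne0,
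$$
and we define type $f'$ in the same way. Both conditions are closed in families, by semicontinuity.

\begin{proposition}
\label{pType}
No instanton bundle has both types along $D$. If $c_2(\cE)D<-\ell^2-b(D)$, then $\cE$ has one of them.
\end{proposition}
\begin{proof}
Assume that $\cE$ has both types. Saturating, we find subsheaves $\cA=\cO_D(\alpha f+\beta f')$ and $\cA'=\cO_D(\alpha' f+\beta' f')$ of $\cE\vert_D$ with $\alpha,\beta'\ge\ell$ and $\alpha',\beta\ge0$. If they were distinct, then $\det(\cE\vert_D)\cong\cO_D(-f-f')$ would contain the effective line bundle $\cA\otimes\cA'$. Hence they coincide, and
$$
h^0\big(\cE(D)\vert_D\big)\ge h^0\big(\cA(-f-f')\big)=\alpha\beta\ge\ell^2,
$$
contradicting the choice of $\ell$.

If $c_2(\cE)D<-\ell^2-b(D)$, then Inequality \eqref{Key} and Equalities \eqref{Restriction} give $h^0\big(\cE\vert_D\big)>\ell^2$. By Lemma \ref{lRankOne} these sections lie in a subsheaf $\cO_D(\alpha f+\beta f')$. We have $\alpha,\beta\ge0$ and $(\alpha+1)(\beta+1)>\ell^2$, so either $\alpha\ge\ell$ or $\beta\ge\ell$.
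\end{proof}

Notice that a bundle of type $f$ contains a line bundle of degree $\ell\ge1$ on the general fibre $f'$. In particular, it does not restrict to $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on that fibre.

\medbreak
\noindent{\it Proof of Theorem \ref{tDisconnected}.}
Let $D_1,\dots,D_s$ be the biruled divisors, with fibres $f_j$ and $f'_j$. They are pairwise disjoint. Indeed, a non--empty intersection $D_i\cap D_j$ would be an effective divisor on $D_i\cong\p1\times\p1$ with self--intersection $D_j^2D_i$, and this number would be negative because $\cO_{D_j}(-D_j)$ is ample. Define
$$
\Gamma:=\bigcap_\rho\cC_\rho\cap\{\ c\in N_1(X)\ \vert\ cD_j\le0,\ j=1,\dots,s\ \}.
$$

We first show that $\Gamma$ has non--empty interior. Since the $D_j$ are disjoint and have anti--ample normal bundles, $h^0\big(\cO_X(k\sum D_j)\big)=1$ for each $k\ge0$. Thus they span a face of $\Eff(X)$, which has dimension $s$ because $D_if_j=-\delta_{ij}$. Let $U\subseteq N_1(X)$ be the subspace orthogonal to all the $D_j$. The dual face $\Mov(X)\cap U$ has non--empty interior in $U$; let $z$ be a point of this interior.

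Let $c$ be close to $z$, with $a_j:=-cD_j>0$ for each $j$. For every marking $\rho$, the class $c-\sum a_jf_{D_j}$ belongs to $U$ and is close to $z$, so it is movable. Hence $c\in\cC_\rho$. Such classes $c$ fill a non--empty open subset of $\Gamma$.

We can therefore choose a lattice point $\delta\in\Gamma$ with all the numbers $\delta D_j$ as negative as we wish. Let $\gamma$ be as in the proof of Theorem \ref{tCharges} (1). We choose $\delta$ so that each $c\in\gamma+\delta+\Gamma$ satisfies the inequality of Proposition \ref{pType} for $D_1,\dots,D_s$.

Let $c$ be a lattice point of $\gamma+\delta+\Gamma$. Each instanton bundle with charge $c$ has exactly one type along each $D_j$. Hence $\cI_X(c)$ is the disjoint union of the $2^s$ closed subsets
$$
\cI_X^\rho(c):=\{\ \cE\in\cI_X(c)\ \vert\ \text{$\cE$ has type $f_{D_j}$ along $D_j$ for each $j$}\ \},
$$
which are then also open. Since $c\in\gamma+\cC_\rho$, there is an instanton bundle adapted to $\rho$ with charge $c$. It restricts to $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on the general fibre of the marked ruling of $D_j$, so its type along $D_j$ cannot be the unmarked one. Thus it lies in $\cI_X^\rho(c)$, which proves (1).

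Every deformation of $f_1$ or $f_1'$ has negative intersection with $D_1$, so it stays in $D_1$. It follows that each of the two rulings of $D_1$ is a component of the scheme of lines. An instanton bundle with charge $c$ has type $f_1$ or $f'_1$ along $D_1$, hence it is not generically trivial on one of these two components. This proves (2).
\qed
\medbreak

We conclude with some examples. We refer to \cite{M--M} for the fact that the threefolds below are Fano.

\begin{example}
The only exceptional divisor of the blow up of $\p3$ at a point is a plane. By Corollary \ref{cMovable}, all the charges lie in a translate of the movable cone, which is the cone where the bundles of \cite{C--C--G--M} were found.

On the blow up of $\p3$ along a line, in the coordinates $(\alpha,\beta)$ of \cite{C--G}, the movable cone is given by $\alpha,\beta\ge0$ and the fibre of the unique ruling has class $(1,-1)$. Thus $\cC(X)$ is given by $\alpha\ge0$, $\alpha+\beta\ge0$. This agrees with the exact range $\alpha\ge2$, $\alpha+\beta\ge4$, $4\alpha+3\beta\ge15$ determined in \cite{C--G}, where non--earnest instanton bundles were already constructed.
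\end{example}

\begin{example}
\label{eToric}
Let $X:=\bP(\cO\oplus\cO(1,1))\to\p1\times\p1$. Its negative section $D$ is biruled, and it is the only exceptional divisor. Let $H_1,H_2$ be the pull--backs of the two point classes, and take the coordinates $(a,b,d):=(cH_1,cH_2,cD)$ on $N_1(X)$. The movable cone is the positive octant, and the fibres of the two rulings have classes $(1,0,-1)$ and $(0,1,-1)$. Hence
$$
\cC(X)=\{\ a\ge0,\ b\ge0,\ d\ge-\max\{a,b\}\ \}.
$$
This set is not convex, and its convex hull is $\NE(X)$. The moduli spaces are disconnected on a translate of the cone $-\min\{a,b\}\le d\le0$.

If we blow up $X$ along a smooth curve of bidegree $(2,2)$ contained in a section disjoint from $D$, the strict transform of this section is biruled too. We get a Fano threefold whose moduli spaces, for the charges in Theorem \ref{tDisconnected}, have at least four connected components.
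\end{example}

\begin{example}
\label{eCanonical}
Let $X$ be the blow up of $\p3$ along a smooth complete intersection of a quadric $Q$ with a cubic. It has two exceptional divisors: the one of the blow up, and the strict transform $D\cong Q$, which has normal bundle $\cO_Q(-1)$.

If $Q$ is smooth, then $D$ is biruled. Both extremal rays are spanned by fibres of rulings, so $\cC(X)=\NE(X)$. Theorem \ref{tDisconnected} applies, even though the fibres of the two rulings of $D$ are numerically equivalent in $X$.

If $Q$ is a cone, then $D$ has no ruling. By Lemma \ref{lTwists} (1) and Inequality \eqref{Key}, the number $c_2(\cE)D$ is bounded from below on all the instanton bundles. These threefolds belong to the same deformation family as the previous ones. Thus there is a translate of a two--dimensional cone of charges which occur on the general member of the family and do not occur on its special smooth members.
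\end{example}

\end{document}
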